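# A short proof of the Cao–Huang–Wang immersion theorem for slowly decaying negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Huang and Wang proved that a complete simply connected surface of curvature $-k^2<0$ has a smooth isometric immersion in $\mathbb R^3$ if $k$ is integrable along rays and satisfies a monotonicity condition and some angular bounds. We give a short proof under slightly weaker hypotheses. We perturb a degenerate solution of the equations for the asymptotic directions by one compactly supported bump at a time, and a single barrier argument keeps each perturbed solution global. The same method proves Hong's theorem for faster decay.

## 1. Introduction

Throughout, $(M,g)$ is a smooth complete simply connected surface with Gauss curvature $K=-k^2$, where $k>0$. In geodesic polar coordinates about a point $o$ we have $g=d\rho^2+G^2d\theta^2$. Put $\ell=\ln k$.

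**Theorem 1.** *Assume that*

* **(A)** *$\ell_\theta$, $\ell_{\theta\theta}$ and $\rho\,\ell_{\rho\theta}$ are bounded;*
* **(B)** *for some $R>0$ and $\delta\in(0,1)$,*
$$\sup_\theta\int_R^\infty k\,d\rho<\infty,\qquad \partial_\rho\ln(k\rho^{1+\delta})\ge0\quad\text{for }\rho\ge R.$$

*Then $(M,g)$ has a $C^\infty$ isometric immersion in $\mathbb R^3$.*

### Previous results

Efimov [4] showed that no such immersion exists if $k$ and $|\nabla(1/k)|$ are bounded, for instance if $k=1/\rho$ at infinity. Hong [6] (see also [5, Ch. 10]) proved existence under (A) when $k\rho^{1+\delta}$ is nonincreasing for large $\rho$, for some $\delta>0$.

The main theorem of Cao, Huang and Wang [2] is Theorem 1 with the additional assumptions $\delta<1/2$ and $k=o(1/\rho)$. It covers slow decay such as $k=1/(\rho\ln^2\rho)$. Cao, Han, Huang and Wang [1] later treated a class of metrics of finite total curvature. Their theorem allows nonintegrable $k$, but it requires three angular derivatives and a bounded variation condition. It does not contain the theorem of [2], and we do not reprove it.

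The proofs in [1, 2, 5, 6] share one scheme, and I know of no other proof of these results. One first solves the Gauss–Codazzi system in Fermi coordinates on an unbounded region around a geodesic, with specially constructed, rapidly decaying data. One then transfers the solution to polar coordinates, with estimates that must be uniform along the whole noncompact boundary of that region. Finally one solves a second Cauchy problem with data on that boundary. In [2] the a priori estimates use four control functions, a comparison principle from [6], and a quantitative lower bound on the gap between the Riemann invariants.

### What is new

The main contribution is a simpler proof.

1. **There is no gluing.** We use one Cauchy problem, with compactly supported data, and enlarge the support inductively. The two coordinate systems are compared only along compact families of geodesics, where the law of cosines and the Jacobi equation suffice. No explicit initial data or interface are needed.
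2. **There is no lower bound on the gap.** We estimate the derivatives of the Riemann invariants directly, instead of their products with the gap. The two asymptotic directions may therefore coincide throughout the construction. Their independence follows at the very end from a linear ODE.

The proof also gives $\delta<1$ in place of $\delta<1/2$, and it shows that the assumption $k=o(1/\rho)$ is redundant. For example, Theorem 1 applies if $k=\rho^{-7/5}\exp(\frac12\sin\ln\rho)$ for large $\rho$, while the theorems of [2] and [6] do not. Section 6 obtains Hong's theorem by changing the barriers.

Several ideas are borrowed. The equations are Rozhdestvenskii's [9], and the use of nearly degenerate solutions goes back to Poznyak [8]. The use of both coordinate systems, of Jacobi field estimates and of barriers follows Hong [6]. The weight $1/k$ and the faster decay of the sum of the invariants come from [2].

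No estimate from these papers is assumed. We quote only Bonnet's fundamental theorem of surfaces, elementary facts about Cartan–Hadamard surfaces, and the local theory of symmetric hyperbolic systems.

## 2. The equations

Orient $M$ by $(\partial_\rho,\partial_\theta)$. Let $\omega$ be the area form and $J$ the rotation by $\pi/2$. For nowhere vanishing vector fields $X,Y$, consider the system
$$\omega\big(X,\,2\nabla_YX+(X\ell)Y\big)=0,\qquad \omega\big(Y,\,2\nabla_XY+(Y\ell)X\big)=0. \tag{1}$$
It is preserved when $X$ and $Y$ are multiplied by nowhere vanishing functions.

**Lemma 1.** *If (1) has a smooth solution on $M$ with $X,Y$ everywhere independent, then $M$ has a smooth isometric immersion in $\mathbb R^3$.*

*Proof.* Define a symmetric bilinear form by $\mathrm{II}(X,X)=\mathrm{II}(Y,Y)=0$ and $\mathrm{II}(X,Y)=k\,\omega(X,Y)$. Its determinant relative to $g$ is $-k^2$, which is the Gauss equation. We have $\mathrm{II}(X,\cdot)=k\,\omega(X,\cdot)$ and $\mathrm{II}(\cdot,Y)=k\,\omega(\cdot,Y)$. Since $\omega$ is parallel,
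$$(\nabla_X\mathrm{II})(X,Y)=(Xk)\,\omega(X,Y),\qquad(\nabla_Y\mathrm{II})(X,X)=-2k\,\omega(X,\nabla_YX).$$
So the first equation in (1) is one Codazzi equation, and by symmetry the second is the other. As $M$ is simply connected, Bonnet's theorem gives the immersion. ∎

Take Fermi coordinates $(x,t)$ along a geodesic through $o=(0,0)$, with $(\partial_t,\partial_x)$ positively oriented. They identify $M$ with $\mathbb R^2$ [5, Lemma 10.2.1], and
$$g=dt^2+B^2dx^2,\qquad B_{tt}=k^2B,\qquad B(x,0)=1,\quad B_t(x,0)=0.$$
In particular $B\ge1$. With $e_1=\partial_t$ and $e_2=B^{-1}\partial_x$, we look for
$$X=e_1+pe_2,\qquad Y=e_1+qe_2.$$
Then $\nabla_YX=(Yp)e_2+q\frac{B_t}{B}(e_2-pe_1)$, so (1) becomes
$$Yp=\frac{p-q}2\,X\ell-q(1+p^2)\frac{B_t}B,\qquad Xq=\frac{q-p}2\,Y\ell-p(1+q^2)\frac{B_t}B. \tag{2}$$
Our goal is a global solution with $p>q$. Subtracting the equations and using $X-Y=(p-q)e_2$ gives
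$$Y(p-q)=(p-q)\Big[\tfrac12(X+Y)\ell+(1-pq)\frac{B_t}B+\frac{q_x}B\Big]. \tag{3}$$

For $u=(p,q)$, system (2) has the form $u_t+A(x,t,u)u_x=f(x,t,u)$. The matrix $A$ is diagonal, and $A$ and $f$ are smooth and vanish at $u=0$. Thus $u=0$, that is $X=Y=\partial_t$, is a solution. Moreover, any smooth solution satisfies $|u_t|\le C|u|$ on compact sets. Hence *if $u(x_0,0)=0$, then $u$ vanishes on the line $x=x_0$.*

For compactly supported data we may therefore cut off the coefficients at large $|x|$ and apply the standard local theory of quasilinear symmetric hyperbolic systems ([7]; [10, Ch. 16, §1]). It gives the following for $\eta,\chi\in C_c^\infty(\mathbb R)$.

* **Existence and continuation.** There is a unique smooth solution $u_\eta$ with $u_\eta(x,0)=(\eta(x),-\eta(x))$, defined on a maximal open time interval. At a finite endpoint of this interval, $\sup_x(|u_\eta|+|\partial_xu_\eta|)$ is unbounded.
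* **Continuous dependence.** If $u_\eta$ exists for $|t|\le T$, then so does $u_{\eta+\varepsilon\chi}$ for small $\varepsilon$. As $\varepsilon\to0$, it converges to $u_\eta$ uniformly on $\mathbb R\times[-T,T]$, with all derivatives.

The change of coordinates $(x,t)\mapsto(-x,-t)$ preserves the form of (2). In the next two sections we work in $t>0$. All definitions and statements carry over to $t<0$ through this change.

## 3. Asymptotics

Let $\kappa(\rho)$ be the value of $k$ on the ray $\theta=0$. By (A), $C^{-1}\kappa\le k\le C\kappa$. Set
$$m(\rho)=\frac1{\rho^2}\int_0^\rho\sigma^2\kappa(\sigma)^2\,d\sigma,\qquad h=\frac{G_\rho}G-\frac1\rho.$$
Note that $\rho^{-2}=O(m)$ as $\rho\to\infty$. For $t>0$, let $\psi\in(-\pi,\pi]$ be the angle from $\partial_\rho$ to $\partial_t$. This angle describes the zero solution in polar coordinates.

**Lemma 2.** *Assume (A) and $\int_0^\infty\rho\kappa^2\,d\rho<\infty$.*

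(i) *We have $|h|+|h_\theta|\le Cm$, $\ \rho\le G\le C\rho$ and $|G_\theta|\le CG$.*

(ii) *Fix $n$. As $t\to\infty$, uniformly for $|x|\le n$,*
$$\rho=t+O(1),\qquad\psi=O(1/\rho),\qquad\psi_\theta=O(\rho m).$$

*Proof.* (i) We have $G_{\rho\rho}=k^2G$, with $G=0$ and $G_\rho=1$ at $\rho=0$. Hence
$$(\rho G_\rho-G)_\rho=\rho k^2G,\qquad (GG_{\rho\theta}-G_\rho G_\theta)_\rho=2\ell_\theta k^2G^2.$$
Integrating along a ray gives
$$h=\frac1{\rho G}\int_0^\rho\sigma k^2G\,d\sigma,\qquad h_\theta=\frac2{G^2}\int_0^\rho\ell_\theta k^2G^2\,d\sigma.$$
By convexity, $G(\sigma)/G(\rho)\le\sigma/\rho$ for $\sigma\le\rho$. So $0\le h\le Cm$ and $|h_\theta|\le Cm$. The other bounds follow because $\ln(G/\rho)=\int_0^\rho h\,d\sigma$ and, by Fubini, $\int_0^\infty m\,d\rho=\int_0^\infty\rho\kappa^2\,d\rho<\infty$.

(ii) Here constants may depend on $n$. The geodesic triangle with vertices $o$, $(x,0)$, $(x,t)$ has sides $|x|,t,\rho$, and its angle at $(x,t)$ is $|\psi|$. The law of cosines in nonpositive curvature [3, Ch. 12, Lemma 3.1] says that
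$$x^2\ge\rho^2+t^2-2\rho t\cos\psi=(\rho-t)^2+4\rho t\sin^2(\psi/2).$$
This proves the first two estimates.

For the third, we compute $\nabla_{\partial_\theta}\partial_t$ in two ways. Since $\partial_t=\cos\psi\,\partial_\rho+\sin\psi\,J\partial_\rho$, it equals $(\psi_\theta+G_\rho)J\partial_t$. On the other hand, $\nabla_Z\partial_t=\frac{B_t}B\langle Z,J\partial_t\rangle J\partial_t$ for every vector $Z$. Therefore
$$\frac{\psi_\theta}G=\frac{B_t}B\cos\psi-\frac{G_\rho}G=\Big(\frac{B_t}B-\frac1t\Big)\cos\psi-h+O(\rho^{-2}).$$
It remains to show that $B_t/B-1/t=O(m)$.

Along each line $x=\text{const}$, the function $B$ is convex and $B_t(x,1)>0$. So for $t\ge1$ we have $B(t)\ge t/C$, and $B(\tau)\le1+\tau B(t)/t$ for $0\le\tau\le t$. Integrating $(tB_t-B)_t=tk^2B$ gives
$$\Big|\frac{B_t}B-\frac1t\Big|=\frac1{tB}\Big|\int_0^t\tau k^2B\,d\tau-1\Big|\le\frac C{t^2}\Big(1+\int_0^t(1+\tau)^2k^2\,d\tau\Big).$$
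Beyond a fixed time, $1+t\le2\rho$ and $\rho_t=\cos\psi\ge\frac12$. Taking $\rho$ as the variable of integration there shows that the right side is $O(m(\rho))$. ∎

Now assume (B) as well. Then $\kappa$ is integrable, and $\rho^{1+\delta}\kappa$ is nondecreasing for $\rho\ge R$. Consequently, as $\rho\to\infty$,
$$\rho^2\kappa\ge C^{-1}\rho^{1-\delta},\qquad\rho\kappa\to0,\qquad m=o(\kappa). \tag{4}$$
The first statement is immediate. The second follows from $\int_\rho^\infty\kappa\,d\sigma\ge\rho\kappa(\rho)/\delta$. For the third, note that $\rho^2\kappa$ increases to infinity on $[R,\infty)$, and apply dominated convergence to
$$\frac{m(\rho)}{\kappa(\rho)}=\int_0^\rho\frac{\sigma^2\kappa(\sigma)}{\rho^2\kappa(\rho)}\,\kappa(\sigma)\,d\sigma.$$
Since $\rho\kappa$ is bounded and $\kappa$ is integrable, Lemma 2 applies.

## 4. A trapping region

Consider a solution of (2). Wherever $X\rho>0$ and $Y\rho>0$, the fields $X$ and $Y$ are positive multiples of
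$$\bar X=\partial_\rho+\lambda r\,\partial_\theta,\qquad\bar Y=\partial_\rho+\lambda s\,\partial_\theta,\qquad\text{where }\lambda=\frac{k\rho}G.$$
This defines the functions $r$ and $s$. The slopes of these fields in the orthonormal polar frame are $P=k\rho r$ and $Q=k\rho s$. Since $\bar X,\bar Y$ solve (1), the computation that gave (2) gives
$$\bar YP=\frac{P-Q}2\,\bar X\ell-Q(1+P^2)\Big(\frac1\rho+h\Big). \tag{5}$$
Substituting $\bar YP=k\rho\,[\bar Yr+r(\ell_\rho+\rho^{-1}+\lambda s\ell_\theta)]$, we obtain
$$\bar Yr=-a(r+s)+F, \tag{6}$$
where
$$a=\frac{\ell_\rho}2+\frac1\rho,\qquad F=-hs+\tfrac12\lambda\ell_\theta\,r(r-3s)-k^2\rho(1+\rho h)\,r^2s.$$
These equations, and the estimates below, also hold with $(\bar Y,r,s)$ replaced by $(\bar X,s,r)$.

Put $c=(1-\delta)/2>0$ and let $\rho\ge R$. By (B) and (A),
$$a\ge c/\rho,\qquad|a_\theta|\le C/\rho.$$
By (A), (4) and Lemma 2(i), the function $\lambda$ and the coefficients of the polynomial $F$ are $O(\kappa)$, and so are their first $\theta$-derivatives. Hence there is a constant $C_0>0$, independent of the solution, such that wherever $\rho\ge R$ and $|r|,|s|,|r_\theta|,|s_\theta|\le1$,
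$$\begin{aligned}|\bar Yr+a(r+s)|&\le C_0\kappa,\\ |\bar Yr_\theta+a(r_\theta+s_\theta)|&\le C_0\big(\kappa+|r+s|/\rho\big),\\ |\bar Y(r+s)+2a(r+s)|&\le C_0\kappa.\end{aligned} \tag{7}$$
The second line uses $\bar Yr_\theta=\partial_\theta(\bar Yr)-(\lambda s)_\theta r_\theta$. The third uses $\bar Ys=\bar Xs+\lambda(s-r)s_\theta$.

Define two barriers by
$$\phi(\rho)=C_0\,\rho^{-c}\int_0^\rho\sigma^c\kappa(\sigma)\,d\sigma,\qquad b(\rho)=1-2C_0\int_\rho^\infty\Big(\kappa(\sigma)+\frac{\phi(\sigma)}\sigma\Big)d\sigma.$$
The last integral converges, since $\int_0^\infty\phi(\sigma)\sigma^{-1}d\sigma=(C_0/c)\int_0^\infty\kappa\,d\sigma$ by Fubini. Thus $b$ increases to $1$, and
$$\phi'=C_0\kappa-c\phi/\rho,\qquad b'=2C_0(\kappa+\phi/\rho). \tag{8}$$

Call a solution **trapped** at a point if, at that point, $X\rho>0$, $Y\rho>0$ and
$$\max\{|r|,|s|,|r_\theta|,|s_\theta|\}<b(\rho),\qquad|r+s|<\phi(\rho). \tag{9}$$
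Being trapped on a compact set is an open condition in the $C^1$ topology.

**Lemma 3.** *For each $n$ there is $T_n>0$ with the following properties.*

(a) *The zero solution is trapped on $[-n,n]\times[T_n,\infty)$.*

(b) *Suppose that $\operatorname{supp}\eta\subset[-n,n]$, and that $u_\eta$ exists and is trapped on $[-n,n]\times\{T\}$ for some $T\ge T_n$. Then $u_\eta$ exists for all $t\ge T$ and is trapped on $[-n,n]\times[T,\infty)$.*

*Proof.* (a) For the zero solution, $r=s=\tan\psi/(k\rho)$. By Lemma 2(ii) and (4), as $t\to\infty$ with $|x|\le n$,
$$r=O\Big(\frac1{\rho^2\kappa}\Big)=O(\rho^{-2c}),\qquad r_\theta=\frac{\psi_\theta}{k\rho\cos^2\psi}-\ell_\theta r=o(1).$$
Since $b\to1$ and $\phi\ge C^{-1}\rho^{-c}$ for large $\rho$, this proves (a) for large $T_n$. Enlarge $T_n$ so that also $\rho\ge R$, $k\rho\le1$ and $|\psi|\le\pi/6$ on $[-n,n]\times[T_n,\infty)$.

(b) Suppose that there is a first time $t_1>T$, within the interval of existence, at which $u_\eta$ is not trapped at some point $z\in[-n,n]\times\{t_1\}$. On $[-n,n]\times[T,t_1)$ we have $|P|,|Q|<1$, so $X$ and $Y$ make angles less than $\pi/4$ with $\partial_\rho$. By continuity, $X\rho$ and $Y\rho$ are positive at $z$, and (9) holds there with non-strict inequalities. In particular (7) holds at $z$.

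The lines $x=\pm n$ are integral curves of both $X$ and $Y$, and $Xt=Yt=1$. So the integral curves of $\bar X$ and $\bar Y$ through $z$ arrive from $[-n,n]\times[T,t_1)$. A quantity that reaches its barrier at $z$ must therefore have derivative at least that of the barrier along these curves. But (7) and (8) give the following at $z$.

* If $r=b$, then $r+s\ge0$, so $\bar Yr\le C_0\kappa<b'$.
* If $r_\theta=b$, then $r_\theta+s_\theta\ge0$, so $\bar Yr_\theta\le C_0(\kappa+\phi/\rho)<b'$.
* If $r+s=\phi$, then $\bar Y(r+s)\le C_0\kappa-2c\phi/\rho<\phi'$.

Since $\bar Y\rho=1$, each case is a contradiction. The cases with the opposite sign are identical, as are those for $s$ and $s_\theta$, using $\bar X$. So $u_\eta$ stays trapped as long as it exists.

On a bounded time interval, (9) bounds $r,s,r_\theta,s_\theta$, and (6) then bounds $r_\rho,s_\rho$. We have
$$p=\tan\big(\arctan(k\rho r)-\psi\big),\qquad q=\tan\big(\arctan(k\rho s)-\psi\big),$$
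and both angles are at most $\pi/4+\pi/6<\pi/2$ in absolute value. So $p,q$ and their first derivatives are bounded for $|x|\le n$ on that time interval. They vanish for $|x|>n$. By the continuation criterion, $u_\eta$ exists for all $t\ge T$. ∎

## 5. Proof of Theorem 1

Call $\eta\in C_c^\infty(\mathbb R)$ **good** if $u_\eta$ exists on all of $M$ and, for every $n$, there is $T$ such that $u_\eta$ is trapped on $\{|x|\le n,\ |t|\ge T\}$. By Lemma 3(a), $\eta=0$ is good.

*Claim. If $\eta$ is good and $\chi\in C_c^\infty(\mathbb R)$, then $\eta+\varepsilon\chi$ is good for all small $\varepsilon$.*

Choose $n$ so that both supports lie in $(-n,n)$. Choose $T$ so large that Lemma 3(b) applies in both half-planes and $u_\eta$ is trapped on $[-n,n]\times\{\pm T\}$. By continuous dependence, for small $\varepsilon$ the solution $u_{\eta+\varepsilon\chi}$ exists for $|t|\le T$ and is trapped on the same compact set. By Lemma 3(b), it is global and trapped on $\{|x|\le n,\ |t|\ge T\}$. For $|x|>n$ it is the zero solution, to which Lemma 3(a) applies. This proves the claim.

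For $j\ge1$, take $\chi_j\in C_c^\infty(\mathbb R)$ nonnegative, and positive on $[-j,j]$. Start with $\eta_0=0$. By the claim and continuous dependence, we can choose $\varepsilon_j>0$ inductively so that $\eta_j=\eta_{j-1}+\varepsilon_j\chi_j$ is good and
$$\|u_{\eta_j}-u_{\eta_{j-1}}\|_{C^j(\mathbb R\times[-j,j])}\le2^{-j}.$$
The solutions $u_{\eta_j}$ then converge with all derivatives, uniformly on every strip $|t|\le T$. The limit $(p,q)$ is a smooth solution of (2) on $M$, and it is bounded on every such strip.

On $t=0$ we have $p-q=2\sum_j\varepsilon_j\chi_j>0$. The integral curves of $Y$ satisfy $dx/dt=q/B$, which is bounded on every strip, so each of them meets $t=0$. Along each curve, (3) is a homogeneous linear ODE for $p-q$. Hence $p>q$ everywhere. Thus $X$ and $Y$ are independent, and Lemma 1 gives the immersion. ∎

## 6. Hong's theorem by the same method

This section is not needed for Theorem 1.

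**Theorem 2** (Hong [6]). *Assume (A), and that $\partial_\rho\ln(k\rho^{1+\delta})\le0$ for large $\rho$, for some $\delta>0$. Then $(M,g)$ has a smooth isometric immersion in $\mathbb R^3$.*

*Proof.* We may decrease $\delta$ so that $\delta<1/2$. Then $\kappa=O(\rho^{-1-\delta})$, so Lemma 2 applies and $\rho m=O(\rho^{-2\delta})$. Put $\beta=-\rho\ell_\rho/2$. Then $\beta_\theta$ is bounded. For large $\rho$ we have $\beta\ge(1+\delta)/2$, and hence $\beta-|\beta-1|\ge\delta$. Equation (5) reads
$$\rho\,\bar YP=-\beta P+(\beta-1)Q-\rho hQ+\frac{\rho\ell_\theta}{2G}P(P-Q)-(1+\rho h)P^2Q,$$
where $\bar Y=\partial_\rho+(Q/G)\partial_\theta$.

In the definition of "trapped", replace (9) by
$$|P|,|Q|<\gamma^2,\qquad|P_\theta|,|Q_\theta|<\gamma,$$
with a constant $\gamma\in(0,1)$. Suppose that these inequalities hold non-strictly at a point where $\rho$ is large. The equation and its $\theta$-derivative give, with $C$ independent of $\gamma$,
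$$\begin{aligned}\rho\,\bar YP&\le-\delta\gamma^2+C(\gamma^4+\rho m)&&\text{if }P=\gamma^2,\\ \rho\,\bar YP_\theta&\le-\delta\gamma+C(\gamma^2+\rho m)&&\text{if }P_\theta=\gamma.\end{aligned}$$
Fix $\gamma$ small. Then both right sides are negative for large $\rho$. The cases with the opposite sign, and those for $Q$ and $Q_\theta$, are symmetric. So the proof of Lemma 3(b) applies.

Lemma 3(a) also holds. Indeed, for the zero solution $P=Q=\tan\psi$, and $\psi,\psi_\theta\to0$ by Lemma 2(ii). Section 5 now applies word for word. ∎
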